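\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Heat kernels of twisted tubes]{An elementary proof of the sharp heat
kernel estimates in twisted tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grillo, Kova\v{r}\'{\i}k and Pinchover
on the two-sided, large time, on-diagonal bounds for the Dirichlet heat kernel
of a locally twisted tube. The main observation is that the $L^2$ norm of a
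solution over a cross section is an almost convex function of the longitudinal
variable. The sharp decay then follows from Taylor's formula and an energy
estimate in the twisted region. No comparison of Green functions, Harnack
principle, ground state transformation or Nash inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\omega$ be a bounded domain in $\R^2$ with lowest Dirichlet
eigenvalue $E_1$. Given $\theta:\R\to\R$, let $\omega_s$ be the image of
$\omega$ under the clockwise rotation about the origin by the angle
$\theta(s)$, and consider the tube
$$
\Omega=\{x=(x',x_3)\in\R^2\times\R \mid x'\in\omega_{x_3}\}.
$$
We study the shifted Dirichlet Laplacian in $L^2(\Omega)$ and its heat kernel,
$$
H:=-\Delta^D_\Omega-E_1,\qquad k(t,x,y):=\e^{-tH}(x,y).
$$
For constant $\theta$ the variables separate, and $k(t,x,x)$ decays like
$t^{-1/2}$. Suppose instead that $\omega$ is not rotationally invariant and
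that $\dot\theta\not\equiv0$ has compact support. Then $H$ satisfies a Hardy
inequality, as was shown by Ekholm, Kova\v{r}\'{\i}k and
Krej\v{c}i\v{r}\'{\i}k \cite{ekk}, and Krej\v{c}i\v{r}\'{\i}k and Zuazua
\cite{kz} deduced that $\e^{-tH}$ decays faster on data from a weighted $L^2$
space. The sharp pointwise result is due to Grillo, Kova\v{r}\'{\i}k and
Pinchover \cite[Theorem~3.1]{gkp}:
\begin{equation}\label{main-intro}
k(t,x,x)\ \asymp\ \frac{\dist(x,\pd\Omega)^2}{\sqrt t}\,
\min\Big\{\frac{1+x_3^2}{t},\,1\Big\},\qquad x\in\Omega,\quad t\geq1.
\end{equation}

The difficult half of \eqref{main-intro} is the upper bound. In \cite{gkp} the
Hardy inequality and the boundary Harnack principle are used to compare the
Green function of $H$ with that of a reference operator with separated
variables. This produces three positive solutions of $Hu=0$ with known growth.
Heat kernel bounds are then proved for the reference operator, converted into
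weighted Nash inequalities, transferred to $H$, and converted back by means of
\cite{cou}. The lower bound uses Zhang's short time estimates \cite{zhang}. We
know of no other proof of \eqref{main-intro}. In particular, the theory of
manifolds with ends developed in \cite{dsc}, which also rests on a ground state
transformation, does not cover cylindrical ends with Dirichlet conditions.

The purpose of this paper is to prove \eqref{main-intro} without any of these
tools. Let $v=\e^{-tH}f$, where $f\geq0$ has unit $L^2$ norm, and let $F(s)$ be
the $L^2$ norm of $v$ over the cross section at height $s$. The spectral theorem
gives $F\leq t^{-1/4}$. An integration by parts shows that $F''\geq-g$ with
$\|g\|_{L^2}\leq 1/t$, and so $|F'|\leq2t^{-3/4}$ by Taylor's formula. This much
is true whether or not the tube is twisted. The twist forces $F(0)$ to be of
order $t^{-3/4}$ as well, whence
$$
F(s)\leq C\min\{(1+|s|)\,t^{-3/4},\ t^{-1/4}\}.
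$$
Apart from the boundary factor, which comes from a barrier, this is the square
root of the upper bound in \eqref{main-intro}.

Differential inequalities for cross-sectional $L^2$ norms go back to Carleman
\cite{car}, and are a standard way of estimating harmonic measure, see
\cite{hal,bc}. Our contribution is to apply such an inequality to $\e^{-tH}f$ at
a fixed time, with $Hv$ regarded as a small error, and to combine it with an
interpolation argument of Landau type. The twist enters through a Poincar\'e
inequality of Krej\v{c}i\v{r}\'{\i}k \cite{k}, see also \cite[Lemma~3.1]{kz},
which we reprove. For the lower bound we keep from \cite{gkp} the idea of
comparing $\Omega$ with a straight piece of it, but we need only one explicit
eigenfunction and Hopf's lemma.

Section~\ref{sec-prelim} contains the hypotheses, the textbook facts that we
use, and two auxiliary lemmas. The upper bound is proved in
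Section~\ref{sec-upper} and the lower bound in Section~\ref{sec-lower}. In
Section~\ref{sec-general} we note that the upper bound does not require the
twist to be local.

\section{Preliminaries}\label{sec-prelim}

\noindent Our hypotheses are as follows.

\begin{assumption}\label{ass-omega}
The set $\omega\subset\R^2$ is a bounded domain of class $C^2$, other than a
disc or an annulus centered at the origin.
\end{assumption}

\begin{assumption}\label{ass-theta}
The angle $\theta\in C^2(\R)$ is not constant, and
$\operatorname{supp}\dot\theta\subset(-R,R)$ for some $R>0$.
\end{assumption}

\noindent We write $I=[-R,R]$ and $\rho(x)=\dist(x,\pd\Omega)$. All functions
are real and are extended by zero outside their domains, and $\|\cdot\|$ is the
$L^2$ norm. Unless otherwise indicated, $c$ and $C$ are positive constants which
depend only on $\omega$ and $\theta$.

We use the following basic facts, see \cite{da}. The kernel $k$ is smooth,
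symmetric and strictly positive, and $\e^{-tH}f$ is smooth in $\Omega$ for
$f\in L^2(\Omega)$ and $t>0$. The semigroup property gives
$k(t,x,x)=\|k(t/2,x,\cdot)\|^2$, that is,
\begin{equation}\label{dual}
k(t,x,x)^{1/2}=\max\big\{(\e^{-tH/2}f)(x)\mid f\geq0,\ 0<\|f\|\leq1\big\}.
\end{equation}
Dirichlet heat kernels increase with the domain. In particular, comparison with
$\R^3$ gives
\begin{equation}\label{gauss}
k(\tfrac14,x,y)\leq C\,\e^{-|x-y|^2}.
\end{equation}

The surface $\pd\Omega$ is of class $C^2$, and is cylindrical outside a compact
set. Hence there is $r>0$ such that every boundary point is touched by a ball of
radius $r$ inside $\Omega$ and by another one outside $\Omega$. The next lemma
records the two classical barrier estimates which follow from this, cf.\
\cite[Section~14.1 and Lemma~3.4]{gt}. It holds for straight tubes as well.

\begin{lemma}\label{barrier}
{\rm(a)} If $u\in H^1_0(\Omega)\cap C^2(\Omega)$ and $x\in\Omega$, then
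$$
u(x)\leq C\rho(x)\,M,\qquad\text{where}\quad
M:=\sup_{\Omega\cap B(x,4r)}\big(|u|+|\Delta u|\big).
$$
{\rm(b)} If $h\in C^2(\Omega)$ is positive and $\Delta h\leq0$, then $h/\rho$
has a positive infimum on each bounded subset of $\Omega$.
\end{lemma}

\begin{proof}
In both parts only points with $\rho(x)<r/2$ need an argument. Let $B(z,r)$ be
the ball touching $\pd\Omega$ at a point nearest to $x$, from outside in (a) and
from inside in (b). Put
$$
b(y)=r^{-2}-|y-z|^{-2},\qquad\text{so that}\quad -\Delta b=2|y-z|^{-4}.
$$

(a) Here $|x-z|=r+\rho(x)$. In $D=\Omega\cap B(z,2r)\subset B(x,4r)$ we have
$b>0$ and $-\Delta b\geq r^{-4}/8$, while $b=3r^{-2}/4$ on $\pd B(z,2r)$. So for
a suitable $C=C(r)$ the function $u-CMb$ is subharmonic in $D$ and nonpositive
on $\pd D$ in the $H^1$ sense. By the weak maximum principle,
$u(x)\leq CMb(x)\leq 2CMr^{-3}\rho(x)$.

(b) Here $|x-z|=r-\rho(x)$. As $x$ varies in a bounded set, the spheres
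$\pd B(z,r/2)$ stay in a compact subset of $\Omega$. Hence $h+\delta b\geq0$ on
these spheres, for some $\delta>0$ independent of $x$. The function
$h+\delta b$ is superharmonic in the shell $r/2<|y-z|<r$, and $b$ vanishes on
the outer sphere. By the minimum principle,
$h(x)\geq-\delta b(x)\geq2\delta r^{-3}\rho(x)$.
\end{proof}

With $v\in H^1_0(\Omega)$ we associate its cross-sectional norm and energy,
$$
F(s):=\|v(\cdot,s)\|,\qquad
\E(s):=\int_{\R^2}\big(|\nabla v|^2-E_1v^2\big)(x',s)\dd x',
$$
where $\nabla$ is the full gradient in $\R^3$. The map $s\mapsto v(\cdot,s)$
lies in $H^1(\R;L^2(\R^2))$. Hence $F\in H^1(\R)$, and almost everywhere
$FF'=\int v\,\pd_3v\dd x'$ and $|F'|\leq\|\pd_3v(\cdot,s)\|$. We always take $F$
continuous.

Let $\psi_s\geq0$ be the normalized ground state of $\omega_s$. It is continuous
on $\R^2$ and positive exactly on $\omega_s$. Let $P_s$ be the orthogonal
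projection onto $\psi_s$ in $L^2(\R^2)$, and let $E_2>E_1$ be the second
Dirichlet eigenvalue of $\omega$. For almost every $s$ we have
$v(\cdot,s)\in H^1_0(\omega_s)$, and therefore
\begin{equation}\label{slice}
\E(s)\ \geq\ \|\pd_3v(\cdot,s)\|^2+(E_2-E_1)\,\|(1-P_s)v(\cdot,s)\|^2\ \geq\
F'(s)^2 .
\end{equation}
In particular $H\geq0$. The following lemma is the only place where it matters
that the tube is twisted.

\begin{lemma}[cf.\ \cite{k,kz}]\label{twist}
For all $v\in H^1_0(\Omega)$ we have $\max_I F^2\leq C\int_I\E\dd s$.
\end{lemma}

\begin{proof}
Since $\max_IF^2\leq C\int_I(F^2+F'^2)$ and $F'^2\leq\E$, it suffices to show
that $\int_IF^2\leq C\int_I\E$. If this fails, there are $v_n\in H^1_0(\Omega)$
with $\int_IF_n^2=1$ and $\int_I\E_n\to0$. Their restrictions to
$S=\R^2\times(-R,R)$ are bounded in $H^1(S)$ and supported in a fixed bounded
set. By Rellich's theorem a subsequence converges in $L^2(S)$ to some $w\neq0$.

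By \eqref{slice} we have $\pd_3w=0$, so that $w=w(x')$, and also $w=P_sw$ for
almost every $s\in I$. Thus $\psi_s=|w|/\|w\|_{L^2(\R^2)}$ for almost every
$s\in I$, and by continuity for every $s\in I$. It follows that
$\omega_s=\{\psi_s>0\}$ does not depend on $s\in I$. As $\theta(I)$ is an
interval of positive length, $\omega$ is invariant under all small rotations,
and hence under all rotations. This contradicts Assumption~\ref{ass-omega}.
\end{proof}

\section{Heat kernel bounds}\label{sec-bounds}

\noindent We can now state \eqref{main-intro} precisely.

\begin{theorem}[{\cite[Theorem~3.1]{gkp}}]\label{main}
Under Assumptions~\ref{ass-omega} and \ref{ass-theta} there are $c,C>0$ such
that, whenever $x\in\Omega$ and $t\geq1$,
\begin{equation}\label{two-sided}
c\,\frac{\rho^2(x)}{\sqrt t}\min\Big\{\frac{1+x_3^2}{t},\,1\Big\}\ \leq\
k(t,x,x)\ \leq\
C\,\frac{\rho^2(x)}{\sqrt t}\min\Big\{\frac{1+x_3^2}{t},\,1\Big\}.
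\end{equation}
\end{theorem}

\begin{remark}
In \cite{gkp} it is also assumed that $0\in\omega$ and that $\ddot\theta$ is
H\"older continuous; we need neither. The requirement that $\theta$ be
nonconstant is implicit there, since the upper bound is false in a straight
tube.
\end{remark}

\noindent It is convenient to take square roots. In terms of
$$
W(t,s):=\min\{(1+|s|)\,t^{-3/4},\ t^{-1/4}\},
$$
estimate \eqref{two-sided} is equivalent to
\begin{equation}\label{goal}
c\,\rho(x)\,W(t,x_3)\ \leq\ k(t,x,x)^{1/2}\ \leq\ C\,\rho(x)\,W(t,x_3).
\end{equation}

\subsection{Heat kernel upper bounds}\label{sec-upper}

We first bound the cross-sectional norm of a solution, which is the heart of the
proof. We then use a time step of length $1/4$ and a barrier to make the bound
pointwise.

\begin{proposition}\label{key}
Let $f\geq0$, $0<\|f\|\leq1$ and $t\geq1/4$. Then the cross-sectional norm of
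$v=\e^{-tH}f$ satisfies $F(s)\leq C\,W(t,s)$ for all $s\in\R$.
\end{proposition}

\begin{proof}
Put $g(s)=\|(Hv)(\cdot,s)\|$. By \eqref{slice} and the spectral theorem,
\begin{equation}\label{spectral}
\|F\|=\|v\|\leq1,\qquad \|F'\|^2\leq(v,Hv)\leq t^{-1},\qquad
\|g\|=\|Hv\|\leq t^{-1}.
\end{equation}
Since $F(s)^2\leq\int_\R|FF'|\leq\|F\|\,\|F'\|$, it follows that
\begin{equation}\label{height}
F\leq t^{-1/4}.
\end{equation}

Next we bound $F'$. Pairing $Hv$ with $\eta(x_3)\,v\in H^1_0(\Omega)$, where
$\eta\in C_0^\infty(\R)$, we find $(Hv,\eta v)=\int_\R(\eta\,\E+\eta'FF')\dd s$.
Hence $FF'$ is absolutely continuous, and almost everywhere
\begin{equation}\label{energy}
(FF')'=\E-\int_{\R^2}v\,Hv\dd x'\ \geq\ \E-Fg .
\end{equation}
As $v$ is continuous and positive in $\Omega$, the function $F$ is locally
bounded away from zero, so $F'$ is locally absolutely continuous. Inserting
$(FF')'=FF''+F'^2$ and $\E\geq F'^2$ in \eqref{energy}, we obtain
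$$
F''\geq-g .
$$
For every $\ell\in\R$, Taylor's formula with integral remainder and the
Cauchy--Schwarz inequality now give
$$
t^{-1/4}\ \geq\ F(s+\ell)\ \geq\ F(s)+\ell F'(s)-|\ell|^{3/2}\|g\|\ \geq\
\ell F'(s)-|\ell|^{3/2}\,t^{-1}.
$$
The choices $\ell=\pm\sqrt t$ yield
\begin{equation}\label{slope}
|F'|\leq2\,t^{-3/4}.
\end{equation}

Finally let $m=\max_IF$. By Lemma~\ref{twist}, \eqref{energy} and \eqref{slope},
$$
m^2\ \leq\ C\int_I\E\ \leq\ C\Big(\big[FF'\big]_{-R}^{R}+\int_IFg\Big)\ \leq\
C\,m\,\big(4\,t^{-3/4}+\sqrt{2R}\;t^{-1}\big).
$$
Thus $F(0)\leq m\leq Ct^{-3/4}$, and \eqref{slope} gives
$F(s)\leq C(1+|s|)\,t^{-3/4}$. Together with \eqref{height} this is the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $t\geq1$ and let $f$ be as in \eqref{dual}. Write
$$
u:=\e^{-tH/2}f=\e^{-H/4}v,\qquad v:=\e^{-\tau H}f,\qquad
\tau:=\tfrac t2-\tfrac14\geq\tfrac t4 .
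$$
From the definition of $W$ we have $W(\tau,s)\leq4^{3/4}W(t,s)$ and
\begin{equation}\label{slow}
t^{-1}\leq W(t,s)\leq(1+|s-\sigma|)\,W(t,\sigma),\qquad s,\sigma\in\R.
\end{equation}
Let $F$ be the cross-sectional norm of $v$, and let $y\in\Omega$. Using
\eqref{gauss} and the Cauchy--Schwarz inequality on each cross section, and then
Proposition~\ref{key} and \eqref{slow}, we get
$$
0<u(y)\leq C\int_\R\e^{-(s-y_3)^2}F(s)\dd s\leq C\,W(t,y_3).
$$
Similarly, by \eqref{gauss}, \eqref{spectral} and \eqref{slow},
$$
|(Hu)(y)|=|(\e^{-H/4}Hv)(y)|\leq C\,\|Hv\|\leq C\,t^{-1}\leq C\,W(t,y_3).
$$
Since $-\Delta u=Hu+E_1u$, these bounds and \eqref{slow} show that
$|u|+|\Delta u|\leq C\,W(t,x_3)$ on $\Omega\cap B(x,4r)$.
Lemma~\ref{barrier}(a) gives $u(x)\leq C\rho(x)W(t,x_3)$. By \eqref{dual}, this
is the upper bound in \eqref{goal}.
\end{proof}

\subsection{Heat kernel lower bounds}\label{sec-lower}

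By \eqref{dual} it is enough to exhibit one good initial datum. In the ends we
take the ground state of a straight piece of $\Omega$ of length $2\sqrt t$. Near
the twist we take the potential of such a ground state.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $t\geq1$ and $a\geq R$. On $T_a=\omega_R\times(a,a+2\sqrt t)\subset\Omega$
define
$$
\phi_a(x)=t^{-1/4}\,\psi_R(x')\,\sin\frac{\pi(x_3-a)}{2\sqrt t}\,.
$$
This is the normalized Dirichlet ground state of $T_a$, and its eigenvalue is
$E_1+\pi^2/(4t)$. By domain monotonicity,
\begin{equation}\label{box}
\e^{-tH/2}\phi_a\geq\e^{-\pi^2/8}\,\phi_a\qquad\text{in }\Omega .
\end{equation}
Moreover, since $\sin(\pi\sigma/2)\geq\sigma$ for $0\leq\sigma\leq1$,
\begin{equation}\label{sine}
\phi_a(x)\geq t^{-3/4}\,\psi_R(x')\,(x_3-a)\qquad\text{if }
0\leq x_3-a\leq\sqrt t .
\end{equation}

Suppose first that $x_3\geq R+1$. Choose $a\geq R$ so that
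$$
x_3-a=\min\{x_3-R,\sqrt t\}\geq (R+2)^{-1}\min\{1+x_3,\sqrt t\}.
$$
Lemma~\ref{barrier}(b), applied to $\psi_R(x')$ in the straight tube
$\omega_R\times\R$, gives
$\psi_R(x')\geq c\dist(x',\pd\omega_R)\geq c\rho(x)$. Hence \eqref{dual},
\eqref{box} and \eqref{sine} imply
$$
k(t,x,x)^{1/2}\geq c\,\phi_a(x)\geq c\,\rho(x)\,W(t,x_3).
$$
The same argument in the other end covers $x_3\leq-R-1$.

Now suppose that $|x_3|\leq R+1$. The operator
$$
G:=E_1(-\Delta^D_\Omega)^{-1}=E_1\int_0^\infty\e^{-E_1\tau}\,\e^{-\tau H}\dd\tau
$$
is a positivity preserving contraction on $L^2(\Omega)$ which commutes with
$\e^{-tH/2}$. Fix, independently of $t$, a nonzero function
$\chi\in C_0^\infty(\omega_R\times(R,R+1))$ such that
$0\leq\chi\leq\psi_R(x')(x_3-R)$ on its support. Then $\phi_R\geq t^{-3/4}\chi$
by \eqref{sine}. The function $h=G\chi$ does not depend on $t$. It is smooth and
positive, and $-\Delta h=E_1\chi\geq0$. By \eqref{box},
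$$
\e^{-tH/2}G\phi_R=G\,\e^{-tH/2}\phi_R\geq c\,t^{-3/4}\,h ,
$$
and this holds at every point because the two outer terms are continuous. We
conclude from \eqref{dual} with $f=G\phi_R$ and from Lemma~\ref{barrier}(b) that
$$
k(t,x,x)^{1/2}\geq c\,t^{-3/4}h(x)\geq c\,t^{-3/4}\rho(x)\geq
c\,\rho(x)\,W(t,x_3).
$$
This completes the proof of \eqref{goal}, and of Theorem~\ref{main}.
\end{proof}

\subsection{Generalization}\label{sec-general}

The proof of the upper bound never separates variables in the ends of the tube.
It uses Assumption~\ref{ass-theta} only to ensure that $\theta$ is nonconstant
on $I$ and that $\Omega$ satisfies a uniform exterior ball condition. With $R$
chosen large enough, both remain true for every nonconstant $\theta\in C^2(\R)$
with bounded $\dot\theta$ and $\ddot\theta$. The upper bound in
\eqref{two-sided} therefore holds for all such $\theta$, whether or not
$\dot\theta$ has compact support. A different extension, to subcritical
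operators with variable coefficients in a straight tube, is given in
\cite[Section~3.3]{gkp}; we do not treat it here.

\end{document}
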